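\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\mh}{\widehat m}
\newcommand{\mt}{\widetilde m}

\title{When is hold-out optimal in stronger norms?\\
A sharp threshold for Kernel Conjugate Gradient regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel conjugate gradient regression has an iterate that is minimax optimal in a whole scale of norms, from the prediction norm ($\theta=0$) to the Hilbert norm ($\theta=1/2$). Blanchard and Kr\"amer asked whether the iterate chosen by hold-out shares this property. We answer the question for targets in the reproducing kernel Hilbert space. If the effective dimension has exact polynomial order $s$ and the noise is nondegenerate, hold-out is optimal in all these norms. Under the usual one-sided conditions there is a sharp threshold. Hold-out, with near-ties broken in favor of earlier iterates, is optimal for $\theta<(2-s)/6$. For larger $\theta$, even the iterate with the smallest true prediction error can be polynomially suboptimal. Such a failure also occurs for gradient descent, and for Kernel Partial Least Squares it occurs at every $\theta>0$. Finally, a data-dependent tolerance makes hold-out optimal in all norms for conjugate gradient and gradient descent, without knowledge of the regularity, the spectral decay or the noise level.
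\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $(X_i,Y_i)_{1\le i\le n}$ be an i.i.d.\ sample with regression function $f^*(x)=\E[Y|X=x]$. We assume that $f^*$ lies in the reproducing kernel Hilbert space $\cH$ of a kernel $k$ bounded by $1$. Write $k_x=k(x,\cdot)$ and
\[
S_n=\frac1n\sum_{i=1}^n k_{X_i}\otimes k_{X_i},\qquad
b=\frac1n\sum_{i=1}^nY_ik_{X_i},\qquad
\norm g_n^2=\inner{g,S_ng}_\cH=\frac1n\sum_{i=1}^ng(X_i)^2 .
\]
We consider three iterations for the normal equation $S_nf=b$, all started at $f_0=0$.
\begin{itemize}
\item \emph{Kernel conjugate gradient} (CG): $f_m$ minimizes $\norm{b-S_nf}_\cH$ over the Krylov space spanned by $b,S_nb,\dots,S_n^{m-1}b$.
\item \emph{Kernel partial least squares} (PLS): $f_m$ minimizes the training error over the same space.
\item \emph{Gradient descent} (GD): $f_{m+1}=f_m+b-S_nf_m$.
\end{itemize}
CG and PLS terminate after at most $n$ steps at a solution of the normal equation. In each case $f_m=u_m(S_n)b$ for a polynomial $u_m$, which for CG and PLS depends on the data. The observable number $\tau_m=u_m(0)$ increases with $m$ and acts as an inverse regularization parameter. For GD, $\tau_m=m$.

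\citet{BK16} proved that a single CG iterate attains the minimax rate in the prediction norm, in the $\cH$-norm, and in the intermediate norms $\norm\cdot_\theta$. The stronger norms control derivatives in Sobolev models and the reconstruction error in inverse problems. Their stopping rule requires the regularity parameters of the problem. In practice one stops by hold-out, which measures only the prediction error. In Section~4 of their paper they leave open whether this choice is also good in the stronger norms.

The answer depends on the assumptions. It is positive for regular problems (Theorem~\ref{th:reg}). Over the full class they consider, it is positive below a critical norm and negative above it (Theorem~\ref{th:thr}). The negative part persists with an infinite validation sample. A small change to the hold-out rule restores optimality in every norm (Theorem~\ref{th:fix}).

The positive results over the full class come from a deterministic inequality. For CG and GD, for all data, all $f^*\in\cH$ and all indices $i\le j<m$,
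\begin{equation}\label{eq:main}
\norm{f_j-f^*}_n^2-\norm{f_m-f^*}_n^2\ \le\ \frac{\norm{f_i-f^*}_\cH^2}{\tau_{j+1}-\tau_i}\,.
\end{equation}
The left side can be compared with validation errors. If some earlier iterate is accurate in $\cH$, a visible gain in prediction therefore certifies that $\tau_{j+1}$ is not yet large.

\subsection{Relation to existing work}

Adaptivity of hold-out in the prediction norm is known for linear spectral methods \citep{CY10} and for CG and PLS \citep{LZ18}. For adaptivity in the $\cH$-norm, the learning literature uses Lepskii's principle \citep{M18,BMM19}. Those rules concern linear methods and are calibrated with bounds on the noise. From \citet{BMM19} we take the idea of treating all norms at once through the weighted norms $\norm{(S+\lambda)^{1/2}\cdot}_\cH$, where $S=\E S_n$. The recent multiscale discrepancy principle of \citet{NM26} is adaptive in the prediction norm, for linear methods with known noise variance.

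Whether tuning for prediction is good for reconstruction is an old question in fixed design \citep{WW90}. In Gaussian white noise with regularly decaying singular values, positive answers were given by \citet{BHR18} and \citet{LW20} for linear methods. \citet{HR24} gave one for residual-based stopping of the iteration called PLS here. Theorem~\ref{th:reg} is a random design counterpart that covers every well-predicting iterate. Theorems~\ref{th:thr} and~\ref{th:fix} are the main contributions. They use no lower bound on the spectrum or on the noise, and we know of no earlier version of the threshold.

The analysis of CG through orthogonal polynomials goes back to \citet{N86} and \citet{H95}. Interpolating between iterates, and the resulting error bounds for PLS, are due to \citet{HR24}; see also \citet{HRS25}. We reprove the facts we need. The identity behind \eqref{eq:main} is of the classical type found in \citet{HS52}. Preferring the simplest model that is not clearly worse on validation data is a common heuristic \citep{BFOS84,V94}. Theorem~\ref{th:fix} identifies a tolerance for which it is optimal.

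\section{Mathematical framework}

\subsection{Reproducing kernel Hilbert spaces}

Our standing assumption is:

\medskip\noindent
{\bf (A)} $\cH$ is separable, $k$ is measurable, and $k(x,x)\le1$ for all $x$.
\medskip

Let $S=\E[k_X\otimes k_X]$. For $g\in\cH$ and $0\le\theta\le1/2$, put $\norm g_\theta=\norm{S^{1/2-\theta}g}_\cH$. Then $\norm g_0^2=\E g(X)^2$, and $\norm\cdot_{1/2}$ is the norm of $\cH$. The effective dimension and its empirical version are
\[
\cN(t)=\tr S(S+t)^{-1},\qquad \cN_n(t)=\tr S_n(S_n+t)^{-1}.
\]
For $r\ge1/2$, $\rho>0$, $0<s<1$ and $D\ge1$, the source and effective dimension conditions read:

\medskip\noindent
{\bf SC($r,\rho$)} $f^*=S^{r-1/2}w$ for some $w$ with $\norm w_\cH\le\rho$.

\smallskip\noindent
{\bf ED($s,D$)} $\cN(t)\le D^2t^{-s}$ for $0<t\le1$.

\subsection{Conditions on the noise}

For $\epsilon=Y-f^*(X)$ we assume:

\medskip\noindent
{\bf (Bernstein)} $\E[|\epsilon|^p\,|X]\le\frac12p!M^p$ almost surely, for all integers $p\ge2$.
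\medskip

Let $\cP(r,s)$ be the class of all pairs of a kernel and a distribution that satisfy these four conditions, with $\rho,D,M$ fixed. The minimax rate over this class in the norm $\norm\cdot_\theta$ is
\[
\lambda_n^{r-\theta},\qquad\text{where }\lambda_n=n^{-1/(2r+s)}
\]
\citep{CD07,BM18}. Only Theorem~\ref{th:reg} uses the following additional condition.

\medskip\noindent
{\bf (Regular)} For a fixed $c_0>0$, $\cN(t)\ge c_0t^{-s}$ on $(0,1]$ and $\E[\epsilon^2|X]\ge c_0$ almost surely.
\medskip

Its first part holds when the eigenvalues of $S$ have exact order $i^{-1/s}$. We make no assumption on the eigenfunctions.

\section{Convergence rates}

Let $\cV(f)$ be the mean squared error of $f$ on an independent validation sample of size $n$, and put $\ell=\log n$. We study three rules, none of which uses any parameter of the model.

\medskip\noindent
{\bf (H0)} \emph{Plain hold-out.} Take a minimizer $\mh$ of $\cV(f_m)$ over $\cM_0=\{m\le n:\norm{f_m}_\cH\le\ell\}$.
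\medskip

The other two rules use the initial segment $\cM$ of indices, containing $0$, on which
\begin{equation}\label{eq:cut}
\tau_m\big(\cN_n(1/\tau_m)+\ell^2\big)\le n/\ell^3 .
\end{equation}
They select the first iterate that comes within a tolerance $\varepsilon_m$ of the best:
\[
\mh=\min\Big\{m\in\cM:\ \cV(f_m)\le\min_{j\in\cM}\cV(f_j)+\varepsilon_m\Big\}.
\]
{\bf (H1)} \emph{Hold-out with tie-breaking.} $\varepsilon_m=\ell^5/n$.

\smallskip\noindent
{\bf (H2)} \emph{Hold-out with dimension tolerance.} $\varepsilon_m=(\cN_n(1/\tau_{m+1})+\ell^5)/n$. At a terminal index, $\varepsilon_m=\ell^5/n$.
\medskip

A rule is \emph{optimal for $\theta$} over a class if, for every $\gamma>0$, there are $C$ and $n_0$ such that
\[
\mathbb P\big(\norm{f_{\mh}-f^*}_\theta\le C\lambda_n^{r-\theta}\big)\ge1-\gamma
\]
for all $n\ge n_0$ and all members of the class.

We begin with regular problems, where good prediction forces good reconstruction.

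\begin{theorem}\label{th:reg}
Consider CG, PLS or GD, and let $r\ge1/2$. For all $\gamma,C_0>0$ there are $C,n_0$ with the following property. For $n\ge n_0$ and every member of $\cP(r,s)$ satisfying {\bf (Regular)}, with probability at least $1-\gamma$, for all $m\in\cM_0$,
\[
\norm{f_m-f^*}_0\le C_0\lambda_n^r\quad\Longrightarrow\quad
\norm{f_m-f^*}_\theta\le C\lambda_n^{r-\theta}\ \text{ for all }\theta\in[0,\tfrac12].
\]
Over these problems, rule {\bf (H0)} is optimal for every $\theta\in[0,1/2]$.
\end{theorem}

Over the full class, optimality extends only part of the way along the scale.

\begin{theorem}\label{th:thr}
Let $r>1/2$ and $\theta\in[0,1/2]$.

(i) For CG and GD, rule {\bf (H1)} is optimal for $\theta$ over $\cP(r,s)$ whenever $\theta<(2-s)/6$.

(ii) Suppose that
\[
\theta>\frac{2-s}{6}\ \text{ for CG},\qquad
\theta>0\ \text{ for PLS},\qquad
\theta>\frac{r(2-s)}{2r+2}\ \text{ for GD}.
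\]
Then there are $c>0$ and a sequence of problems in $\cP(r,s)$, with bounded noise of constant variance, such that with probability tending to one
\[
\norm{f_m-f^*}_\theta\ \ge\ n^c\,\lambda_n^{r-\theta}.
\]
Here $m$ may be the index selected by {\bf (H0)}, the index selected by {\bf (H1)}, or any index minimizing the true prediction error $\norm{f_m-f^*}_0$.
\end{theorem}

For CG the two parts meet at $\theta=(2-s)/6$, whatever the value of $r$. In particular, neither {\bf (H0)} nor {\bf (H1)} is optimal for CG in the $\cH$-norm over $\cP(r,s)$. The third rule is optimal there, and it satisfies an oracle inequality that needs neither a source condition nor a decay condition.

\begin{theorem}\label{th:fix}
Consider CG or GD with rule {\bf (H2)}. Assume {\bf (A)}, {\bf (Bernstein)} and $\norm{f^*}_\cH\le\rho$. Let $q\ge1$ be an integer and $\gamma>0$. There are $C,n_0$, depending only on $q,\gamma,\rho,M$, with the following property. For $n\ge n_0$ and each $\lambda\in(0,1]$ with $\cN(\lambda)+\ell^2\le n\lambda/\ell^4$, with probability at least $1-\gamma$, for all $\theta\in[0,1/2]$,
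\[
\norm{f_{\mh}-f^*}_\theta\le C\lambda^{-\theta}
\left(\lambda^q\norm{(S+\lambda)^{1/2-q}f^*}_\cH+\sqrt{\frac{\cN(\lambda)+\ell^5}{n}}\right).
\]
Consequently {\bf (H2)} is optimal over $\cP(r,s)$ for all $r>1/2$, $s\in(0,1)$ and $\theta\in[0,1/2]$.
\end{theorem}

\section{Discussion}

\emph{Origin of the threshold.} Write $\lambda=\lambda_n$, and consider running CG on to a level $t=1/\tau_m$ much smaller than $\lambda$. By \eqref{eq:main}, the gain in squared prediction error at that level is at most of order $(t/\lambda)\lambda^{2r}$. Now suppose there are $x^{-s}$ eigenvalues at $x\ll t$. They add a variance $(x/t)^2x^{-s}/n$. This equals the gain when $x/\lambda=(t/\lambda)^{3/(2-s)}$. In the squared $\theta$-norm the variance is multiplied by $x^{-2\theta}$, which gives
\[
\lambda^{2(r-\theta)}\,(t/\lambda)^{1-6\theta/(2-s)} .
\]
Section~\ref{se:lower} shows that the maximal gain does occur, because a CG step can shrink the noise in one eigenspace while leaving the signal in a neighboring one almost intact.

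\emph{Role of the assumptions.} Neither half of {\bf (Regular)} can be dropped. The examples of Theorem~\ref{th:thr}(ii) satisfy the variance bound. To meet the bound on $\cN$ instead, add to them a separate region on which $Y=0$ and the eigenvalues have order $i^{-1/s}$. All iterates vanish there, and the proof is unchanged.

Tie-breaking is also needed in Theorem~\ref{th:thr}(i). Let $X$ be constant, $k=n^{-0.9}$, and $Y=\pm M$ with equal probabilities. With probability bounded away from zero, {\bf (H0)} selects the first CG iterate, whose error has order $n^{0.9\theta-1/2}$. For any $\theta>0$ this is suboptimal once $r$ is large.

\emph{Limitations.} The rates hold in probability, and the powers of $\log n$ in the rules are not optimized. We do not treat $f^*\notin\cH$ or the endpoint $\theta=(2-s)/6$. For GD, the two thresholds in Theorem~\ref{th:thr} agree only in the limit $r\downarrow1/2$.

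\section{Proofs}

The symbols $\lesssim$, $c$ and $C$ involve positive constants that depend only on the fixed parameters of the statement being proved, including $\gamma$. We take $n$ large in terms of the same parameters. Each proof intersects a bounded number of events of probability at least $1-\gamma$, so $\gamma$ can be rescaled at the end. Norms and inner products without index are those of $\cH$, or operator norms.

\subsection{Setup and probabilistic tools}

Write $A=S_n$, $\inner{g,g'}_n=\inner{g,Ag'}$ and $e=b-Af^*=n^{-1}\sum_i\epsilon_ik_{X_i}$. Let $A',e'$ be the same objects for the validation sample, and let $B=A'-A$. Then
\begin{equation}\label{eq:val}
\cV(f)-\cV(f^*)=\norm{f-f^*}_n^2+\inner{f-f^*,B(f-f^*)}-2\inner{e',f-f^*}.
\end{equation}
Fix an integer $q\ge1$, with $q\ge r$ when a source condition is assumed. For $t>0$ define $\Pi_t=\mathbf 1_{[0,t]}(A)$ and
\[
|g|_t^2=\norm g_n^2+t\norm g^2,\qquad
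\delta(t)=\norm{(A+t)^{-1/2}e},\qquad
\beta(t)=t^q\norm{(A+t)^{1/2-q}f^*}.
\]
Put $\omega=\delta+\beta$. The functions $\sqrt t\,\delta(t)$ and $\beta(t)/\sqrt t$ are nondecreasing. Hence, for $L\ge1$,
\begin{equation}\label{eq:elem}
\omega(t/L)\le\sqrt L\,\omega(t),\qquad\text{and also}\qquad
\norm{\Pi_tf^*}\lesssim\beta(t)/\sqrt t\le\rho .
\end{equation}
Let $\bar\beta(t)$ be defined like $\beta(t)$, with $S$ in place of $A$. Under {\bf SC($r,\rho$)}, $\bar\beta(t)\le\rho t^r$. Finally, set $x_0=\ell^4/n$.

\begin{lemma}\label{le:prob}
With probability at least $1-\gamma$ the following hold.

(a) $\frac12(S+x)\preceq A+x\preceq2(S+x)$ for $x\ge x_0$, and $|\inner{g,Bg'}|\lesssim\ell^{-3/2}|g|_{x_0}|g'|_{x_0}$ for all $g,g'$.

(b) $|\inner{e',g}|\lesssim\ell n^{-1/2}\inner{g,A'g}^{1/2}$ for every difference $g$ of two of $f^*,f_0,\dots,f_n$.

(c) $n\delta(t)^2\lesssim\cN_n(t)+\ell$ for all $t>0$.

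\noindent
Moreover, for each fixed $t\ge x_0$, with probability at least $1-\gamma$:

(d) $\cN(t)/4-C\le\cN_n(t)\lesssim\cN(t)$ and $\beta(t)\lesssim\bar\beta(t)+\sqrt{\cN(t)/n}$. Under {\bf (Regular)}, also $n\delta(t)^2\ge c\cN(t)-C$.
\end{lemma}

\begin{proof}
(a) We use the operator Bernstein inequality \citep{HKZ12,Mi17} in the following form. If $Z_i$ are i.i.d., centered and self-adjoint, with $\norm{Z_i}\le L$, $\norm{\E Z_i^2}\le L$ and $\tr\E Z_i^2\le nL$, then $\norm{n^{-1}\sum_iZ_i}\lesssim\sqrt{L\ell/n}+L\ell/n$ with probability at least $1-1/n$. Apply it on each sample to $(S+x_0)^{-1/2}(k_{X_i}\otimes k_{X_i}-S)(S+x_0)^{-1/2}$, with $L=1/x_0$.

(b) Condition on everything except the validation noise. Then $\inner{e',g}$ is a linear form in that noise, whose coefficient vector has squared length $\inner{g,A'g}/n$. Apply the scalar Bernstein inequality and a union bound over $O(n^2)$ pairs.

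(c) Condition on the design. With $K_n=(k(X_i,X_j)/n)_{i,j}$ and $Q_t=K_n(K_n+t)^{-1}$, we have $n\delta(t)^2=\epsilon^\top Q_t\epsilon$. This has mean at most $M^2\cN_n(t)$ and variance at most $12M^4\tr Q_t^2\le12M^4\cN_n(t)$. Choose $t_i\ge0$ with $\cN_n(t_i)=\min(2^i\ell,\operatorname{rank}K_n)$ for $i\ge0$, where $Q_0$ is the projection onto the range of $K_n$. By Chebyshev's inequality, $\epsilon^\top Q_{t_i}\epsilon\le2M^22^i\ell$ for all $i$, except with probability $24/\ell$. Monotonicity of $Q_t$ gives the claim for all $t$.

(d) By concavity, $\E\cN_n(t)\le\cN(t)$, and Markov's inequality gives the upper bound. By (a), $\cN_n(t)\ge\frac12\tr(S+t)^{-1}A$. This trace has mean $\cN(t)$ and variance at most $\cN(t)/(nt)\le\cN(t)$, which gives the lower bound. Under {\bf (Regular)}, the quadratic form in (c) has conditional mean at least $c_0\cN_n(t)$, and Chebyshev's inequality bounds $\delta(t)$ from below.

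For the bias, let $G=t(S+t)^{-1}$ and $G_n=t(A+t)^{-1}$. The resolvent identity gives
\[
G_n^q-G^q=\sum_{i=1}^qG_n^{q-i}(A+t)^{-1}(S-A)G^i .
\]
By (a), $\beta(t)=|G_n^qf^*|_t\lesssim\bar\beta(t)+\sum_{i}\norm{(S+t)^{-1/2}(S-A)G^if^*}$. Since $\norm{G^if^*}_\infty\le\rho$, each summand has second moment at most $\rho^2\cN(t)/n$.
\end{proof}

We work on the event where (a)--(c) hold. By (a),
\begin{equation}\label{eq:conv}
\norm g_\theta\le x^{-\theta}\norm{(S+x)^{1/2}g}\lesssim x^{-\theta}|g|_x\qquad(x\ge x_0).
\end{equation}
By \eqref{eq:val}, (a) and (b), all iterates with $m\le n$ satisfy
\begin{equation}\label{eq:ho}
\big|\cV(f_m)-\cV(f^*)-\norm{f_m-f^*}_n^2\big|\le\tfrac12\norm{f_m-f^*}_n^2+Cx_0\big(1+\norm{f_m}^2\big).
\end{equation}

\subsection{Deterministic tools: the geometry of the iteration path}

Let $p_m(x)=1-xu_m(x)$. Let $\mu$ be the spectral measure of $b$ with respect to $A$. For PLS, replace $\mu(dx)$ by $x^{-1}\mu(dx)$. Put $R_m=\int p_m^2\,d\mu$, so that $R_m=\norm{b-Af_m}^2$ for CG and GD.

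For CG and PLS, $p_m$ minimizes $\int p^2d\mu$ among polynomials of degree at most $m$ with $p(0)=1$. Therefore
\begin{equation}\label{eq:orth}
\int p_m\pi\,d\mu=\pi(0)R_m\qquad\text{whenever }\deg\pi\le m .
\end{equation}
The $p_m$ are orthogonal for $x\,\mu(dx)$. Up to termination, $p_m$ has $m$ simple positive roots, and the roots of $p_m$ and $p_{m+1}$ strictly interlace \citep[Chapter~2]{H95}.

For $\tau=(1-\alpha)\tau_m+\alpha\tau_{m+1}$ with $0<\alpha\le1$, define
\[
f(\tau)=(1-\alpha)f_m+\alpha f_{m+1},\qquad R(\tau)=(1-\alpha)R_m+\alpha R_{m+1},
\]
and put $f(0)=0$. These interpolated points are used only in the proofs.

\begin{lemma}\label{le:poly}
For each of the three methods, $f(\tau)=u(A)b$, where $p(x)=1-xu(x)=\prod_i(1-x/x_i)$ with $x_i>0$ and $\sum_i1/x_i=\tau$. Consequently
\begin{equation}\label{eq:u}
0\le p(x)\le1,\qquad \tau-\tau^2x/2\le u(x)\le\tau\qquad(0\le x\le1/\tau),
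\end{equation}
and the coefficient of $x^i$ in $u$ has modulus at most $\tau^{i+1}/(i+1)!$. Moreover,
\begin{equation}\label{eq:nem}
R(\tau)\le\int e^{-\tau x}\,\mu(dx).
\end{equation}
\end{lemma}

\begin{proof}
For GD, $p(x)=(1-x)^m(1-\alpha x)$ and $R(\tau)\le\int p\,d\mu$.

For CG and PLS, the root property is known when $\alpha=1$. If $\alpha<1$, interlacing shows that $p$ changes sign between the $i$-th roots of $p_{m+1}$ and $p_m$ for each $i\le m$. It changes sign once more beyond the last root of $p_{m+1}$. Thus it has $m+1$ positive roots. Let $x_1$ be the smallest and $\pi=p/(1-x/x_1)$. By \eqref{eq:orth}, $R(\tau)=\int p\pi\,d\mu$. The integrand is nonpositive beyond $x_1$, and it is at most $p(x)\le e^{-\tau x}$ on $[0,x_1]$.

The remaining claims follow from the product formula and $x_i\ge1/\tau$.
\end{proof}

\begin{lemma}[Increments]\label{le:inc}
For each of the three methods, $\norm{f(\tau')-f(\tau)}_n$ does not decrease when the interval $[\tau,\tau']$ is enlarged. For CG and GD, if $i\le j<m$ and $\Delta=f_m-f_j$, then
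\begin{equation}\label{eq:inc}
\inner{f_j-f_i,\Delta}_n\ge(\tau_j-\tau_i)\norm{A\Delta}^2,\qquad
\norm\Delta_n^2\ge(\tau_{j+1}-\tau_j)\norm{A\Delta}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_i=f_{i+1}-f_i$. The first claim follows once all $\inner{d_i,d_j}_n$ are shown to be nonnegative. For PLS, distinct increments are orthogonal, since the iterates are least squares projections onto nested spaces.

For CG, $d_i=(u_{i+1}-u_i)(A)b$ with a polynomial of degree $i$, and $Ad_j=(p_j-p_{j+1})(A)b$. So \eqref{eq:orth} gives, for $i\le j$,
\[
\inner{d_i,d_j}_n=(\tau_{i+1}-\tau_i)(R_j-R_{j+1})\ge0,\qquad\norm{A\Delta}^2=R_j-R_m .
\]
For GD, $d_i=p_i(A)b$, and $p_i\ge p_j-p_m\ge0$ on $[0,1]$. For both methods the inner products are therefore nonnegative, and $\inner{d_i,\Delta}_n\ge(\tau_{i+1}-\tau_i)\norm{A\Delta}^2$ for $i\le j$. Summing gives the first part of \eqref{eq:inc}. The second follows from $\norm\Delta_n^2\ge\inner{d_j,\Delta}_n$.
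\end{proof}

In the notation of this lemma, expanding the squares gives
\begin{equation}\label{eq:gain}
\norm{f_j-f^*}_n^2-\norm{f_m-f^*}_n^2=2\inner{A\Delta,f^*-f_i}-2\inner{f_j-f_i,\Delta}_n-\norm\Delta_n^2 .
\end{equation}
By \eqref{eq:inc}, the right side is at most $2\norm{A\Delta}\norm{f_i-f^*}-(\tau_{j+1}-\tau_i)\norm{A\Delta}^2$. Maximizing over $\norm{A\Delta}$ proves \eqref{eq:main}.

\begin{lemma}[Bounding the error]\label{le:err}
The following hold for each of the three methods.

(a) If $\tau\le2/t$, then $|f(\tau)-f^*|_t\lesssim\norm{f(\tau)-f^*}_n+\tau t\,\delta(t)+\beta(t)$.

(b) Let $j(t)$ be an index minimizing $|\tau_j-1/t|$. Then $\tau_{j(t)}\le2/t$ and $|f_{j(t)}-f^*|_t\lesssim\omega(t)$.

(c) Suppose $g=f(1/t)$ is defined. For CG and GD, $\norm{b-Ag}\lesssim\sqrt t\,\omega(t)$. For PLS and $x\le t$,
\begin{equation}\label{eq:pls}
\delta(t)^2\lesssim\delta(x)\big(\norm{g-f^*}_n+(x/t)\delta(x)+\beta(t)\big)+\beta(t)^2 .
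\end{equation}
\end{lemma}

\begin{proof}
We have $f(\tau)-f^*=u(A)e-p(A)f^*$. By \eqref{eq:u}, its projection by $\Pi_{t/2}$ has $|\cdot|_t$-norm $\lesssim\tau t\delta(t)+\beta(t)$. On the orthogonal complement, $|\cdot|_t\le\sqrt3\norm\cdot_n$. This proves (a). On the complement we may instead use $A(f(\tau)-f^*)=e-(b-Af(\tau))$, which yields
\begin{equation}\label{eq:res}
|f(\tau)-f^*|_t\lesssim\omega(t)+t^{-1/2}\norm{b-Af(\tau)}\qquad(\tau\le2/t).
\end{equation}

Since $\tau_0=0$, we have $\tau_{j(t)}\le2/t$. If the iteration terminates before time $1/t$, then $f_{j(t)}$ has zero residual and \eqref{eq:res} gives (b). Otherwise $g=f(1/t)$ is a convex combination in which $f_{j(t)}$ has weight at least $1/2$.

For CG and GD, \eqref{eq:nem} gives $R(1/t)\le\norm{e^{-A/(2t)}(Af^*+e)}^2\lesssim t\omega(t)^2$. This proves (c) by convexity, and (b) by \eqref{eq:res}.

For PLS, put $\xi=A^{-1/2}e$ and $\Phi=e^{-A/t}$, so that $R_m=\norm\xi^2-2\inner{e,f_m-f^*}+\norm{f_m-f^*}_n^2$. Let $\bar E\ge\norm{g-f^*}_n^2$ be the weighted average of $\norm{f_m-f^*}_n^2$ over the two iterates that make up $g$. Then \eqref{eq:nem} reads
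\[
\bar E+\inner{\xi,(I-\Phi)\xi}\le2\inner{e,g-f^*+\Phi f^*}+\inner{f^*,A\Phi f^*}.
\]
Since $I-\Phi\succeq A(A+t)^{-1}$, the left side is at least $\bar E+\delta(t)^2$. On the right, use $|\inner{e,\cdot}|\le\delta(x)|\cdot|_x$ and (a) at level $x$. This gives \eqref{eq:pls} with $\bar E$ added on the left. Taking $x=t$ shows that $\bar E\lesssim\omega(t)^2$, and (b) follows from (a).
\end{proof}

\subsection{Proof of Theorem~\ref{th:reg}}

Let $\lambda=\lambda_n$ and $j^\circ=j(\lambda)$. By Lemma~\ref{le:prob}, $\omega(\lambda)\lesssim\lambda^r$. Hence $|f_{j^\circ}-f^*|_\lambda\lesssim\lambda^r$ and $j^\circ\in\cM_0$. On $\cM_0$ we have $x_0(1+\norm{f_m}^2)\lesssim\ell^6/n=o(\lambda^{2r})$. By Lemma~\ref{le:prob}(a), the conditions $\norm{f_m-f^*}_0\lesssim\lambda^r$ and $\norm{f_m-f^*}_n\lesssim\lambda^r$ are therefore equivalent on $\cM_0$. By \eqref{eq:ho}, the index selected by {\bf (H0)} satisfies them.

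Let $m$ be any such index. We claim that $\tau_m\le L/\lambda$ for a constant $L\ge2$. Suppose not, and put $t=\lambda/L$ and $g=f(1/t)$. As $\tau_{j^\circ}\le1/t<\tau_m$, Lemma~\ref{le:inc} gives
\[
\norm{g-f^*}_n\le\norm{f_m-f_{j^\circ}}_n+\norm{f_{j^\circ}-f^*}_n\lesssim\lambda^r .
\]
Let $W=(t^{-s}/n)^{1/2}=L^{s/2}\lambda^r$, and let $L_0\ge1$ be another constant. By Lemma~\ref{le:prob}, $\delta(y)\asymp(y^{-s}/n)^{1/2}$ at the three levels $y=t/L_0$, $t$ and $L_0t$. Also $\beta(t)\le\beta(\lambda)\lesssim\lambda^r$. The implied constants do not depend on $L$ or $L_0$.

For CG and GD, Lemma~\ref{le:err}(c) gives
\[
\lambda^r\gtrsim\norm{(A+L_0t)^{-1/2}A(g-f^*)}\ge\delta(L_0t)-\frac{\norm{b-Ag}}{\sqrt{L_0t}}\ge\big(cL_0^{-s/2}-CL_0^{-1/2}\big)W .
\]
For PLS, \eqref{eq:pls} with $x=t/L_0$ gives $W^2\lesssim L_0^{s/2}W\lambda^r+L_0^{s-1}W^2+\lambda^{2r}$. Since $s<1$, in either case we can fix $L_0$ so that $W\lesssim\lambda^r$. This is false for large $L$, which proves the claim.

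Lemma~\ref{le:err}(a) at level $\lambda/L$, together with \eqref{eq:elem} and \eqref{eq:conv}, now gives the theorem. \qed

\subsection{Proof of Theorems~\ref{th:thr}(i) and~\ref{th:fix}}

Consider CG or GD, with rule {\bf (H1)} or {\bf (H2)}. Let $\lambda$ be as in Theorem~\ref{th:fix}, and choose
\[
V\ge\bar\beta(\lambda)+\sqrt{(\cN(\lambda)+\ell^5)/n},\qquad h=V/\sqrt\lambda .
\]
On $\cP(r,s)$ with $r>1/2$, we may take $\lambda=\lambda_n$ and $V=C\lambda^r$, because $\cN(\lambda)/(n\lambda)\le D^2\lambda^{2r-1}$. Let $j^\circ=j(\lambda)$, and let $\mt$ minimize $\cV(f_m)$ over $\cM$. Then $\mh\le\mt$.

\medskip\noindent
{\bf First step: the prediction error.}
By Lemma~\ref{le:prob}, $\omega(\lambda)\lesssim V$ and $\cN_n(\lambda/2)\le2\cN_n(\lambda)\lesssim\cN(\lambda)$. Hence $j^\circ\in\cM$, and
\begin{equation}\label{eq:ref}
\norm{f_{j^\circ}-f^*}_n\lesssim V,\qquad\norm{f_{j^\circ}-f^*}\lesssim h,\qquad\norm{\Pi_\lambda f^*}\lesssim h .
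\end{equation}
For $1\le m\in\cM$, apply Lemma~\ref{le:err}(b) at $t=1/\tau_m$. With \eqref{eq:cut}, \eqref{eq:elem} and Lemma~\ref{le:prob}(c), it gives
\begin{equation}\label{eq:bdd}
\norm{f_m}\lesssim1\qquad(m\in\cM).
\end{equation}
So \eqref{eq:ho} yields $\norm{f_{\mt}-f^*}_n\lesssim V$.

If $\mh<j^\circ$, then $\tau_{\mh+1}\le2/\lambda$ and $\varepsilon_{\mh}\lesssim V^2$, and \eqref{eq:ho} gives the same bound for $f_{\mh}$. If $\mh\ge j^\circ$, we apply Lemma~\ref{le:inc} between $j^\circ$ and $\mt$. Altogether,
\begin{equation}\label{eq:pred}
\norm{f(\tau)-f^*}_n\lesssim V\qquad\text{for }\tau=\tau_{\mh}\text{ and for }\tau_{j^\circ}\le\tau\le\tau_{\mh}.
\end{equation}
For these $\tau$, Lemma~\ref{le:err}(a) at level $\lambda/4$ shows that
\begin{equation}\label{eq:early}
|f(\tau)-f^*|_\lambda\lesssim V\qquad\text{if also }\tau\le8/\lambda .
\end{equation}
By \eqref{eq:conv}, both theorems follow when $\tau_{\mh}\le8/\lambda$. From now on assume $\hat t:=1/\tau_{\mh}<\lambda/8$.

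\medskip\noindent
{\bf Second step: comparing the two designs.}
Inequality \eqref{eq:main} involves the training design, whereas the rule sees the validation design. The gains in question can be far smaller than $V^2$, so \eqref{eq:ho} is too coarse to connect them.

Define $t_c$ by $\cN(t_c)+\ell^2=4nt_c/\ell^3$. Then $x_0\le t_c\le\lambda$. The lower bound in Lemma~\ref{le:prob}(d) and \eqref{eq:cut} give $\tau_m\le1/t_c$ for all $m\in\cM$. We claim that, with probability at least $1-\gamma$, every difference $\Delta$ of two iterates indexed by $\cM$ satisfies
\begin{equation}\label{eq:B}
\norm{B\Delta}\lesssim\ell^{-3/2}\sqrt{t_c}\,\big(\norm\Delta_n+n^{-1/2}+\sqrt{t_c}\,h\big).
\end{equation}

We have $\E\norm{B(S+t_c)^{-1/2}}_{\rm HS}^2\le2\cN(t_c)/n$. Markov's inequality and Lemma~\ref{le:prob}(a) thus give
\[
\norm{B(A+t_c)^{-1/2}}_{\rm HS}\lesssim\ell^{-3/2}\sqrt{t_c},\qquad
\norm{B\Pi_{t_c}}_{\rm HS}\lesssim\ell^{-3/2}t_c .
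\]
The first bound handles $(I-\Pi_{t_c})\Delta$. For the remaining part, write each iterate as $u(A)Af^*+u(A)e$. By \eqref{eq:u} and \eqref{eq:ref}, $\norm{\Pi_{t_c}u(A)Af^*}\lesssim h$, and the second bound applies. For the noise, Lemma~\ref{le:poly} gives, for all these iterates at once,
\[
\norm{B\Pi_{t_c}u(A)e}\le\sum_{i\ge0}\frac{\norm{B\Pi_{t_c}A^ie}}{t_c^{\,i+1}(i+1)!}\,.
\]
Given both designs, $e$ is centered with covariance at most $M^2A/n$. The sum therefore has conditional mean $\lesssim(nt_c)^{-1/2}\norm{B\Pi_{t_c}}_{\rm HS}$. Markov's inequality completes the proof of \eqref{eq:B}.

\medskip\noindent
{\bf Third step: the rejected iterates.}
Let $J=\{j<\mh:\tau_{j+1}\ge4/\lambda\}$ and $\Delta_j=f_{\mt}-f_j$. Every $j\in J$ satisfies $j\ge j^\circ$. We prove that
\begin{equation}\label{eq:key}
\varepsilon_j+\norm{\Delta_j}_n^2\lesssim h^2/\tau_{j+1}\qquad(j\in J).
\end{equation}

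Let $\bar h^2=\max\{h^2,\max_{j\in J}\tau_{j+1}\norm{\Delta_j}_n^2\}$. If $4/\lambda\le\tau<\tau'\le\tau_{\mh}$, choose $j$ with $\tau_j\le\tau<\tau_{j+1}$. Lemma~\ref{le:inc} then gives
\begin{equation}\label{eq:piece}
\norm{f(\tau')-f(\tau)}_n^2\le\norm{\Delta_j}_n^2\le\bar h^2/\tau .
\end{equation}
Let $\hat t\le y\le\lambda/8$. By \eqref{eq:u}, the polynomial of $f(1/y)-f(1/(2y))$ is at least $1/(4y)$ on $[0,y/2]$. So \eqref{eq:piece} implies $\norm{\Pi_{y/2}b}_n\lesssim y^{3/2}\bar h$. By \eqref{eq:u} again, $\norm{\Pi_{y/2}f(\tau)}_n\lesssim\sqrt y\,\bar h$ for $\tau\le1/y$. For larger $\tau$, add the increment bounded in \eqref{eq:piece}. Hence
\begin{equation}\label{eq:low}
\norm{\Pi_{y/2}f_j}_n\lesssim\sqrt y\,\bar h\qquad(j\le\mh,\ \hat t\le y\le\lambda/8).
\end{equation}

Fix $j\in J$, and write $\Delta=\Delta_j$, $t=1/\tau_{j+1}\ge t_c$ and $t'=\min(t,\lambda/8)$. Split $f_j-f^*=\varphi+\psi$, where
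\[
\psi=\Pi_{t'/2}f_j,\qquad
\varphi=(I-\Pi_{\lambda/16})(f_j-f^*)-\Pi_{\lambda/16}f^*+(\Pi_{\lambda/16}-\Pi_{t'/2})f_j .
\]
By \eqref{eq:low} and \eqref{eq:bdd}, $|\psi|_{x_0}^2\lesssim t\bar h^2+x_0$. The first two terms of $\varphi$ have $\cH$-norm $\lesssim h$, by \eqref{eq:pred} and \eqref{eq:ref}. The third is covered by $O(\ell)$ disjoint spectral bands $(y/4,y/2]$ with $t'\le y\le\lambda/8$. On each band its $\cH$-norm is $\lesssim\bar h$, by \eqref{eq:low}. Thus $\norm\varphi\lesssim\sqrt\ell\,\bar h$.

Bound $\inner{B\Delta,\varphi}$ using \eqref{eq:B}. Bound $\inner{B\Delta,\psi}$ and $\inner{B\Delta,\Delta}$ using Lemma~\ref{le:prob}(a) and \eqref{eq:bdd}. Together with Lemma~\ref{le:prob}(b), this gives
\[
\big|\inner{B\Delta,\Delta+2(f_j-f^*)}\big|+2|\inner{e',\Delta}|\le\tfrac12\norm\Delta_n^2+Ct\bar h^2/\ell+Cx_0 .
\]
The rule rejected $j$, so $\varepsilon_j<\cV(f_j)-\cV(f_{\mt})$. Insert \eqref{eq:val}, then \eqref{eq:gain} with $i=j^\circ$, and use \eqref{eq:ref}:
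\[
\varepsilon_j\le Ch\norm{A\Delta}-2\inner{f_j-f_{j^\circ},\Delta}_n-\tfrac12\norm\Delta_n^2+Ct\bar h^2/\ell+Cx_0 .
\]
By \eqref{eq:inc} and $\tau_{j^\circ}\le\tau_{j+1}/2$,
\[
2\inner{f_j-f_{j^\circ},\Delta}_n+\tfrac14\norm\Delta_n^2\ge\tfrac14(\tau_{j+1}-\tau_{j^\circ})\norm{A\Delta}^2\ge\norm{A\Delta}^2/(8t).
\]
Also $Cx_0\le\varepsilon_j/2$ for large $n$. Maximizing over $\norm{A\Delta}$, we obtain
\[
\varepsilon_j+\norm{\Delta_j}_n^2\lesssim(h^2+\bar h^2/\ell)/\tau_{j+1}.
\]
Taking the maximum over $J$ gives $\bar h^2\lesssim h^2+\bar h^2/\ell$. So $\bar h\lesssim h$, and \eqref{eq:key} follows.

\medskip\noindent
{\bf Final step for Theorem~\ref{th:fix}.}
For rule {\bf (H2)}, \eqref{eq:key} at $j=\mh-1$ says that $(\cN_n(\hat t)+\ell^5)/n\lesssim\hat th^2$. By Lemma~\ref{le:prob}(c), $\delta(\hat t)/\sqrt{\hat t}\lesssim h$. Also $\beta(\hat t)/\sqrt{\hat t}\le\beta(\lambda)/\sqrt\lambda\lesssim h$. Lemma~\ref{le:err}(b) at level $\hat t$ gives $\norm{f_{\mh}-f^*}\lesssim h$. With \eqref{eq:pred} we get $|f_{\mh}-f^*|_\lambda\lesssim V$, and \eqref{eq:conv} concludes. \qed

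\medskip\noindent
{\bf Final step for Theorem~\ref{th:thr}(i).}
Take $\lambda=\lambda_n$ and $V=C\lambda^r$. Choose $s'\in(s,1)$ with $\theta<(2-s')/6$. The sum $\sum_{i\ge0}2^{-is'}\cN_n(2^{-i}\lambda)$ has mean $\lesssim\lambda^{-s}$. By Markov's inequality and Lemma~\ref{le:prob}(c), we may assume that
\[
\delta(x)^2\lesssim V^2(\lambda/x)^{s'}\qquad\text{for all }x\le\lambda .
\]
Let $t_i=2^i\hat t$, and let $I$ be the index with $\lambda/8<t_I\le\lambda/4$. Then
\[
f_{\mh}-f^*=\big(f(1/t_I)-f^*\big)+\sum_{0\le i<I}F_i,\qquad F_i=f(1/t_i)-f(1/t_{i+1}).
\]
The first term is controlled by \eqref{eq:early}.

Fix $i<I$, and put $t=t_i$ and $x=\lambda(t/\lambda)^{3/(2-s')}\le t$. By \eqref{eq:piece}, $\norm{F_i}_n^2\lesssim th^2$. By \eqref{eq:u} and \eqref{eq:ref},
\[
\norm{\Pi_xF_i}\le t^{-1}\norm{\Pi_xb}\lesssim t^{-1}\big(\sqrt x\,\delta(x)+xh\big).
\]
Our choice of $x$ therefore gives
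\[
|F_i|_x^2\le2\norm{F_i}_n^2+x\norm{\Pi_xF_i}^2\lesssim th^2+(x/t)^2V^2(\lambda/x)^{s'}\lesssim th^2 .
\]
If $x<x_0$, the same bound holds for $|F_i|_{x_0}^2$. Indeed $\norm{F_i}\lesssim1$ by \eqref{eq:bdd}, and $x_0\le\varepsilon_{\mh-1}\lesssim\hat th^2$ by \eqref{eq:key}. In both cases \eqref{eq:conv} yields
\[
\norm{F_i}_\theta^2\lesssim x^{-2\theta}th^2=\lambda^{-2\theta}V^2\,(t_i/\lambda)^{1-6\theta/(2-s')}.
\]
The exponent is positive, so $\sum_i\norm{F_i}_\theta\lesssim\lambda^{-\theta}V\lesssim\lambda^{r-\theta}$. \qed

\subsection{Proof of Theorem~\ref{th:thr}(ii)}\label{se:lower}

{\bf Construction.}
Let $\lambda=\lambda_n$ and $v=n^{-\zeta}$, where $\zeta>0$ will be taken small. The design lives on finitely many points, with probabilities $\pi_x$, and $k(x,x')=\kappa_x\mathbf 1_{x=x'}$. The eigenvalues of $S$ are $\pi_x\kappa_x$, and
\[
\norm g_\theta^2=\sum_x\pi_xg(x)^2(\pi_x\kappa_x)^{-2\theta}.
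\]
The noise is $\pm M$ with equal probabilities.

The points form groups of equal probability, and the distribution is uniform within each group. We choose $\kappa_x$ so that every point of group $i$ has eigenvalue $\lambda z_i$. Let $U=aM^2\lambda^{2r}$ for a small constant $a$. Group 1 is a single point, which carries the whole signal, with $\norm{f^*}_0^2=E_1U$. Group $i\ge2$ has $\lfloor a\lambda^{-s}E_i\rfloor$ points. The parameters are as follows; GD has no group 2.
\[
\begin{array}{l|l|l|l}
&(z_1,z_2,z_3)&(E_1,E_2,E_3)&\text{with}\\\hline
\text{CG}&(1-\eta,\ 1,\ \xi)&(4,\ 1,\ \xi^{-s})&\eta=v^2,\quad\xi^{2-s}=v^3\\
\text{PLS}&(1-\eta,\ 1,\ \xi)&(4,\ 1,\ 1)&\eta=\xi=v\\
\text{GD}&(v,\ -,\ \xi)&(v^{2r},\ -,\ \xi^{-s})&\xi^{2-s}=v^{2r+2}
\end{array}
\]
A noise group with eigenvalue $y$ has at most $ay^{-s}$ points. Hence $\kappa_x\le1$ and $\cN(t)\le(\lambda^s+2a)t^{-s}$. Also $E_1\lesssim z_1^{2r}$. For small $a$ and large $n$, the problem thus belongs to $\cP(r,s)$.

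\medskip\noindent
{\bf Reduction to three atoms.}
Let $\hat\pi_x$ and $\bar Y_x$ be the training frequency and the mean label at $x$. We write residual polynomials in the variable $z=(\text{eigenvalue})/\lambda$, so that
\[
f_m(x)=\big(1-p_m(\hat\pi_x\kappa_x/\lambda)\big)\bar Y_x .
\]
Let $\nu_n$ be the measure with mass $\hat\pi_x\bar Y_x^2/U$ at $\hat\pi_x\kappa_x/\lambda$, for each $x$. CG minimizes $\int zp^2d\nu_n$, and PLS minimizes $\int p^2d\nu_n$.

For small $\zeta$ there are at most $n^{0.6}$ points. Chernoff's and Chebyshev's inequalities then give $c_1>0$, independent of $\zeta$, such that with probability tending to one the following hold up to factors $1+O(n^{-c_1})$:
\begin{itemize}
\item all training and validation frequencies equal $\pi_x$;
\item $\bar Y_x=f^*(x)$ at the signal point;
\item group $i$ has $\nu_n$-mass $E_i$.
\end{itemize}
Below, $K$ denotes exponents that do not depend on $\zeta$. We take $\zeta$ so small that every term $O(n^{-c_1}v^{-K})$ that occurs is $o(v^2)$.

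A polynomial $p$ of degree at most $2$, with coefficients $O(v^{-K})$, then has squared prediction error $U(\mathcal E(p)+o(v^2))$, where
\[
\mathcal E(p)=E_1p(z_1)^2+\sum_{i\ge2}E_i(1-p(z_i))^2 .
\]
For CG and PLS, the coefficients of $p_1$ and $p_2$ solve linear systems in the moments of $\nu_n$. For the measure $\sum_iE_i\delta_{z_i}$, these systems have bounded entries and determinant $\gtrsim\eta^2\ge v^4$. Replacing $\nu_n$ by this measure changes the coefficients by $O(n^{-c_1}v^{-K})$, so we may compute with it.

\medskip\noindent
{\bf The iterates of CG and PLS.}
The $p_m$ are now orthogonal for the weights $w_i=z_i^2E_i$ (CG) or $w_i=z_iE_i$ (PLS). Thus $w_1\sim4$ and $w_2=1$, while $w_3=v^3$ for CG and $w_3=v$ for PLS.

We have $\mathcal E(p_0)=4$. The root of $p_1$ is $\sum w_iz_i/\sum w_i=1+O(\eta)$, so $\mathcal E(p_1)=1+O(\eta)$.

Orthogonality to affine functions makes $w_ip_2(z_i)$ proportional to $\prod_{j\ne i}(z_i-z_j)^{-1}$. With $P=p_2(\xi)$, this gives
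\[
p_2(1)\sim\frac{w_3}{\eta}P,\qquad p_2(1-\eta)\sim-\frac{w_3}{4\eta}P .
\]
Lagrange's formula for $p_2(0)=1$ then yields $1/P-1\sim5w_3\xi/(4\eta^2)$.

For CG, $P\to1$ and $1-P\sim5\xi/(4v)$. Group 3 contributes $\xi^{-s}(1-P)^2\sim25v/16$, and
\[
\mathcal E(p_2)=1-2v+\tfrac{25}{16}v+o(v)=1-\tfrac7{16}v+o(v).
\]
For PLS, $P\to4/9$. The contribution of group 3 tends to $25/81$, and $\mathcal E(p_2)\to(4+25+25)/81=2/3$.

For $m\ge3$ we return to $\nu_n$. The cubic that equals $1$ at $0$ and vanishes at $z_1,z_2,z_3$ is $O(n^{-c_1}/\xi)$ on the support of $\nu_n$. By minimality, and since $z\ge\xi/2$ on that support, $\int p_m^2d\nu_n=o(1)$ uniformly in $m\ge3$. These iterates fit all the means $\bar Y_x$, and their squared prediction error is at least $(2-o(1))U$.

So for both methods $f_2$ has the smallest squared prediction error, with a relative margin of at least $cv$. Group 3 alone gives
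\[
\norm{f_2-f^*}_\theta^2\gtrsim\lambda^{2(r-\theta)}\times
\begin{cases}v^{1-6\theta/(2-s)}&\text{for CG},\\ v^{-2\theta}&\text{for PLS}.\end{cases}
\]

\medskip\noindent
{\bf The iterates of GD.}
Put $y=m\lambda v$, and note that $(\xi/v)^2E_3=v^{2r}$. Uniformly for $y\le2$,
\[
\norm{f_m-f^*}_0^2=Uv^{2r}\big(e^{-2y}+y^2+o(1)\big).
\]
The term $y^2$ comes from group 3, whose contribution increases with $m$ along the entire path. The function $e^{-2y}+y^2$ exceeds $0.8$ on $[0,0.1]$ and is below $0.62$ at $y=1/2$. Any iterate within a factor $1+o(1)$ of the best prediction error therefore has $y\ge0.1$. It satisfies
\[
\norm{f_m-f^*}_\theta^2\gtrsim Uv^{2r}(\lambda\xi)^{-2\theta}\asymp\lambda^{2(r-\theta)}\,v^{2r-2\theta(2r+2)/(2-s)} .
\]

\medskip\noindent
{\bf Selection by hold-out.}
Under the hypotheses of the theorem, each of the three powers of $v$ above is negative. This proves the claim for the best-predicting iterate.

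The iterates used above, namely $m=2$ for CG and PLS and $y\le2$ for GD, satisfy $\tau_m\lesssim v^{-K}/\lambda$ and $\norm{f_m}\lesssim\lambda^{r-1/2}v^{-K}$. Also $\cN_n$ is at most the number of points, which is $O(\lambda^{-s}v^{-K})$. Since $r>1/2$, these iterates belong to both $\cM_0$ and $\cM$ when $\zeta$ is small.

Every iterate has squared prediction error $\gtrsim v^{2r}U$, and $nv^{2r}U\asymp v^{2r}\lambda^{-s}$. By Lemma~\ref{le:prob}(b), whose failure probability tends to zero, and by the concentration of the validation frequencies,
\[
\cV(f_m)-\cV(f^*)=\big(1+O(n^{-c_2})\big)\norm{f_m-f^*}_0^2\qquad(m\le n).
\]
Here $c_2>0$ does not depend on small $\zeta$. After decreasing $c_2$ if necessary, the tolerance $\ell^5/n$ also has relative size $O(n^{-c_2})$. Taking $\zeta<c_2$ makes both $o(v)$. Rules {\bf (H0)} and {\bf (H1)} therefore select $m=2$ for CG and PLS, and an iterate with $y\ge0.1$ for GD. \qed

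\end{document}
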